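\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\cP}{\mathcal P}
\newcommand{\RR}{\mathbb R}

\title{A Moment Proof of the Central Limit Theorem\\
for Random Walks on the Dual of a Compact Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R\"osler and Voit proved that random walks on the dual of a compact Grassmannian
converge, after rescaling, to a Laguerre ensemble. We give a short proof of their
theorem by the method of moments. The equations which define the Heckman--Opdam
polynomials, evaluated at the origin, express the moments of the walk through Taylor
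coefficients of its spherical transform. The theorem then reduces to the limit
$(1+g/n)^n\to e^g$ for formal power series. No integral representation, Bessel
function or Mehler--Heine formula is needed. As in the original theorem, only second
moments are assumed. The proof applies to all real dimension parameters $p\ge q$.
\end{abstract}

\noindent\emph{Key words:} Heckman--Opdam polynomials; Cherednik operators; Grassmann
manifolds; central limit theorem; method of moments; Laguerre ensemble

\smallskip
\noindent\emph{Mathematics Subject Classification:} 60F05; 33C52; 60B15; 43A90

\section{Introduction}

The moments of a probability measure on $\RR^q$ are obtained by differentiating its
Fourier transform at the origin. On a compact symmetric space, the same principle holds
with spherical functions in place of exponentials and with invariant differential
operators in place of partial derivatives. Cherednik operators extend it to
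Heckman--Opdam polynomials with arbitrary nonnegative multiplicities. In this paper we
show that this principle suffices to prove the central limit theorem of R\"osler and
Voit \cite[Theorem~3.12]{RV}.

Let us describe the setting. We fix an integer $q\ge1$, a real number $p\ge q$, and
$d=\dim_\RR\mathbb F\in\{1,2,4\}$ for $\mathbb F=\RR,\mathbb C,\mathbb H$. The root system
$R=2BC_q\subset\RR^q$ has the positive subsystem $R_+$ consisting of the roots $2e_i$,
$4e_i$ and $2e_i\pm2e_j$ $(i<j)$. These carry, in this order, the multiplicities
\[
 k=\bigl(d(p-q)/2,\ (d-1)/2,\ d/2\bigr).
\]
The Weyl group $W$ acts by permutations and sign changes. The closed Weyl chamber and
the set of dominant weights are
\[
 C=\{x\in\RR^q:\ x_1\ge\dots\ge x_q\ge0\},\qquad P_+=C\cap(2\mathbb Z)^q,
\]
and the vector $\rho=\frac12\sum_{\alpha\in R_+}k_\alpha\alpha$ belongs to $C$. With the
Heckman--Opdam hypergeometric function $F_{BC}$, the Jacobi polynomials of type $BC$ are
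\[
 R_\lambda^p(x)=F_{BC}(\lambda+\rho,k,ix),\qquad\lambda\in P_+.
\]
If $p$ is an integer, they are the spherical functions $\varphi_\lambda$, written in
polar coordinates, of the Grassmannian $G/K$ with $G=SU(p+q,\mathbb F)$ and
$K=S(U(q,\mathbb F)\times U(p,\mathbb F))$.

The linearization of products of Jacobi polynomials defines random walks $(S_n)_{n\ge0}$
on $P_+$; see Section~\ref{sec:walks}. The theorem of R\"osler and Voit concerns
nontrivial step distributions with finite second moments. It states that for a certain
variance parameter $\sigma^2$, the distribution of $S_n/\sqrt{n\sigma^2}$ tends to the
Laguerre ensemble
\begin{equation}\label{laguerre}
 d\gamma(x)=c_{d,p}^{-1}\,\omega(x)\,e^{-|x|^2/2}\,dx,\qquad
 \omega(x)=\prod_{j=1}^q x_j^{d(p-q+1)-1}\prod_{i<j}\bigl(x_i^2-x_j^2\bigr)^d,
\end{equation}
normalized to be a probability measure on $C$. This is proved in \cite{RV} for integers
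$p\ge q$ and for real $p>2q-1$. We obtain it for all real $p\ge q$ in Theorem~\ref{clt}.
In the group cases it has the following consequence, where
\begin{equation}\label{m}
 m(\lambda):=\frac{\langle\lambda,\lambda+2\rho\rangle}{dpq}.
\end{equation}

\begin{Theorem}[R\"osler and Voit]\label{tensor}
Suppose that $p$ is an integer and $\lambda\in P_+\setminus\{0\}$. Let $u_\lambda$ be a
$K$-fixed unit vector in the spherical representation $\pi_\lambda$ of $G$. Split
$\pi_\lambda^{\otimes n}$ into an orthogonal sum of irreducible representations, and choose
a summand with probability equal to the squared norm of the component of
$u_\lambda^{\otimes n}$ in it. If $X_{n,\lambda}\in P_+$ is the weight of the chosen
summand, then $X_{n,\lambda}/\sqrt{n\,m(\lambda)}$ converges in distribution to $\gamma$.
\end{Theorem}

(The normalization is printed as $m(\lambda)\sqrt n$ in \cite[Theorem~1.1]{RV}. The one
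above is what \cite[Theorem~3.12]{RV} gives.)

The proof in \cite{RV} compares integral representations of Jacobi polynomials and of
Bessel functions to obtain a Mehler--Heine formula with an error bound, a result of
independent interest. It further uses the positivity of the expansion of $R_\lambda^p$
into orbit sums, a tightness estimate, the Bessel transform of $\gamma$, and L\'evy's
continuity theorem on a hypergroup. The present proof uses none of these. From the theory
of special functions we take only the definition of the Jacobi polynomials and the
commutativity of the Cherednik and Dunkl operators. From probability we take the
classical method of moments on $\RR^q$. The remaining steps are linear algebra in spaces
of polynomials, one integration by parts, and a truncation.

For earlier central limit theorems of this kind, see \cite{ER,Ga,V} in rank one and Clerc
and Roynette \cite{CR} in higher rank. Closest to our method are the works of Kuperberg
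\cite{Ku} and of Collins and \'Sniady \cite{CS}, who treat tensor powers for a fixed
compact Lie group by noncommutative probability. In \cite{CS}, moments of the highest
weight are read off from the leading terms of central elements of the enveloping algebra.
Extracting moments by applying operators to a generating function is also an established
technique for particle systems of growing rank. See Bufetov and Gorin \cite{BG} for Schur
functions, \cite{BCG,Xu} for Dunkl operators, and Cuenca and Do{\l}\k{e}ga \cite{CD} for
Cherednik operators of type $A$. The degeneration of Cherednik operators to Dunkl
operators, whose algebraic form we use in Proposition~\ref{moment}, is the basis of
de~Jeu's limit transition \cite{dJ}. Lemma~\ref{pairing} is due to Dunkl \cite{D2}, and
the combination of moments with truncation goes back to Markov's proof of the classical
central limit theorem.

\section{A moment formula}

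In this section we relate the moments of a measure on $P_+$ to the Taylor coefficients of
its spherical transform. We begin with some notation.

Let $\cP_r$ be the space of real homogeneous polynomials of degree $r$ on $\RR^q$, and
$\cP_r^W$ its subspace of $W$-invariants. Notice that $\cP_1^W=0$ and
$\cP_2^W=\RR|x|^2$. We fix a norm $\|\cdot\|$ on each $\cP_r$, and we write
$g^{[r]}\in\cP_r$ for the part of degree $r$ of a power series $g$. With the reflections
$s_\alpha$, the Dunkl and Cherednik operators are given for $j=1,\dots,q$ by
\[
 T_j=\partial_j+\sum_{\alpha\in R_+}\frac{k_\alpha\alpha_j}{\langle\alpha,x\rangle}(1-s_\alpha),
 \qquad
 D_j=\partial_j+\sum_{\alpha\in R_+}\frac{k_\alpha\alpha_j}{1-e^{-\langle\alpha,x\rangle}}(1-s_\alpha)-\rho_j .
\]
Both act on power series, because $(1-s_\alpha)g$ is divisible by $\langle\alpha,x\rangle$.
The $T_j$ commute \cite{D1}, and so do the $D_j$ \cite{O}. Thus $f(T)$ and $f(D)$ are
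defined for every polynomial $f$.

To avoid powers of $i$, we work with
\[
 F_\lambda(x):=F_{BC}(\lambda+\rho,k,x)=R_\lambda^p(-ix),\qquad\lambda\in P_+.
\]
These functions form a basis of the real algebra of $W$-invariant linear combinations of
the exponentials $e^{\langle\mu,x\rangle}$, $\mu\in(2\mathbb Z)^q$, and $F_0=1$. They solve
the system by which the hypergeometric function is defined:
\begin{equation}\label{eigen}
 F_\lambda(0)=1,\qquad
 f(D)F_\lambda=f(\lambda+\rho)F_\lambda\quad\text{for all $W$-invariant polynomials $f$.}
\end{equation}
For these standard facts, which hold for all multiplicities $k\ge0$, see
\cite[Part~I]{HS} and \cite[Sections~2 and~3]{O}.

For a polynomial $f$ and a power series $g$, Dunkl's pairing is
\[
 [f,g]:=\bigl(f(T)g\bigr)(0).
\]
Since $T_j\cP_r\subset\cP_{r-1}$, we have $[f,g]=[f,g^{[r]}]$ for $f\in\cP_r$. Moreover,
$[x_jf,g]=[f,T_jg]$. The definition of the $T_j$ shows that $wf(T)w^{-1}=(wf)(T)$ for
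$w\in W$, and therefore $[wf,wg]=[f,g]$. The following properties go back to \cite{D2};
the second one comes from Dunkl's extension of an identity of Macdonald, see also
\cite[Section~2.3]{RV2}. We include the proofs.

\begin{Lemma}\label{pairing}
Let $r\ge0$.
\begin{enumerate}
\item[$(1)$] The pairing is symmetric and nondegenerate on $\cP_r$ and on $\cP_r^W$.
\item[$(2)$] For $f\in\cP_r^W$, we have $\int_C f\,d\gamma=\bigl[f,e^{|x|^2/2}\bigr]$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We use induction on $r$, the case $r=0$ being clear. For $r\ge1$, consider the operator
\[
 A:=\sum_{j=1}^q x_jT_j=r+\sum_{\alpha\in R_+}k_\alpha(1-s_\alpha)\qquad\text{on }\cP_r .
\]
It is invertible, because each $1-s_\alpha$ is positive semidefinite with respect to a
$W$-invariant scalar product on $\cP_r$. For $f,g\in\cP_r$, the induction hypothesis and
the $W$-invariance of the pairing give
\[
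 [Af,g]=\sum_j[T_jf,T_jg]=\sum_j[T_jg,T_jf]=[Ag,f]=[g,Af].
\]
This proves the symmetry. If $g\in\cP_r$ is orthogonal to $\cP_r$, then each $T_jg$ is
orthogonal to $\cP_{r-1}$ and hence vanishes. Thus $Ag=0$, and $g=0$. Finally, averaging
over $W$ shows that an element of $\cP_r^W$ which is orthogonal to $\cP_r^W$ is orthogonal
to $\cP_r$.

(2) Put $L=\sum_jT_j^2$; this operator maps $\cP_r^W$ to $\cP_{r-2}^W$. The weight
$\omega$ is a constant multiple of $\prod_{\alpha\in R_+}\langle\alpha,x\rangle^{2k_\alpha}$.
For $f\in\cP_r^W$ we have $T_jf=\partial_jf$ and
$s_\alpha\partial_\alpha f=-\partial_\alpha f$. Hence, in the interior of $C$,
\begin{equation}\label{L}
 Lf=\Delta f+2\sum_{\alpha\in R_+}k_\alpha\frac{\partial_\alpha f}{\langle\alpha,x\rangle}
   =\frac1\omega\operatorname{div}(\omega\nabla f).
\end{equation}
By Euler's identity, the vector field $e^{-|x|^2/2}\omega\nabla f$ therefore has the
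integrable divergence $(Lf-rf)e^{-|x|^2/2}\omega$. This field is continuous on $C$ and
rapidly decreasing. It is tangent to the walls of $C$, as $f$ is $W$-invariant. The
divergence theorem yields
\[
 r\int_C f\,d\gamma=\int_C Lf\,d\gamma .
\]
We iterate this relation. If $r$ is odd, we arrive at
$\int f\,d\gamma=0=[f,e^{|x|^2/2}]$. If $r=2l$, we obtain by part (1) that
\[
 \int_C f\,d\gamma=\frac{L^lf}{2^l\,l!}=\frac{[\,|x|^{2l},f]}{2^l\,l!}
 =\frac{[f,|x|^{2l}]}{2^l\,l!}=\bigl[f,e^{|x|^2/2}\bigr].\qedhere
\]
\end{proof}

The spherical transform of a finitely supported probability measure $\eta$ on $P_+$ is
the entire function
\[
 \widehat\eta:=\sum_{\lambda\in P_+}\eta(\{\lambda\})F_\lambda .
\]
We can now state the moment formula.

\begin{Proposition}\label{moment}
For each $f\in\cP_r^W$ there is a constant $b_f$ such that all finitely supported
probability measures $\eta$ on $P_+$ satisfy
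\[
 \left|\int_{P_+}f(\lambda+\rho)\,d\eta(\lambda)-\bigl[f,\widehat\eta^{\,[r]}\bigr]\right|
 \le b_f\sum_{l<r}\bigl\|\widehat\eta^{\,[l]}\bigr\| .
\]
\end{Proposition}

\begin{proof}
The function $1/(1-e^{-t})-1/t$ is analytic at $0$. Hence $D_j=T_j+B_j$ with an operator
$B_j$ which does not lower the order of vanishing at $0$, while $T_j$ lowers this order by
at most one. Now $f(D)-f(T)$ is a linear combination of products of these operators, each
with at most $r-1$ factors $T_j$. Consequently, if a power series $g$ has no terms of
degree less than $r$, then $(f(D)g)(0)=(f(T)g)(0)=[f,g^{[r]}]$. We apply this to
$g=\sum_{l\ge r}\widehat\eta^{\,[l]}$ and conclude from \eqref{eigen} that
\begin{equation}\label{exact}
 \int_{P_+}f(\lambda+\rho)\,d\eta(\lambda)=\bigl(f(D)\widehat\eta\,\bigr)(0)
 =\bigl[f,\widehat\eta^{\,[r]}\bigr]+\sum_{l<r}\bigl(f(D)\widehat\eta^{\,[l]}\bigr)(0).
\end{equation}
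The claim follows, since the linear functional $h\mapsto(f(D)h)(0)$ is bounded on each of
the finite-dimensional spaces $\cP_l$.
\end{proof}

For point measures, the moment formula gives all that we need to know about the Jacobi
polynomials.

\begin{Lemma}\label{taylor}\leavevmode
\begin{enumerate}
\item[$(1)$] For $\lambda\in P_+$, we have $F_\lambda^{[1]}=0$ and
$F_\lambda^{[2]}=m(\lambda)|x|^2/2$, with $m$ as in \eqref{m}.
\item[$(2)$] For each $r\ge1$ there is a constant $b_r$ such that
$\|F_\lambda^{[r]}\|\le b_r|\lambda|^r$ for all $\lambda\in P_+$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) By $W$-invariance, $F_\lambda^{[1]}=0$ and $F_\lambda^{[2]}=c|x|^2/2$ for some
$c\in\RR$. Formula \eqref{L} gives
\[
 \bigl[\,|x|^2,|x|^2/2\bigr]=q+2\sum_{\alpha\in R_+}k_\alpha=dpq .
\]
As $D_j1=-\rho_j$, identity \eqref{exact} with $f=|x|^2$ and $\eta=\delta_\lambda$ reads
$|\lambda+\rho|^2=c\,dpq+|\rho|^2$. Thus $c=m(\lambda)$.

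(2) Since $F_0=1$, we may assume that $\lambda\ne0$, so that $|\lambda|\ge2$. We use
induction on $r$, starting from $F_\lambda^{[0]}=1$. Let $(f_i)$ be a basis of $\cP_r^W$.
Proposition~\ref{moment} with $\eta=\delta_\lambda$ and the induction hypothesis show that
\[
 \bigl|[f_i,F_\lambda^{[r]}]\bigr|\le|f_i(\lambda+\rho)|+b_{f_i}\sum_{l<r}\|F_\lambda^{[l]}\|
 =O(|\lambda|^r),
\]
uniformly in $\lambda\ne0$. This is the assertion, because $g\mapsto\sum_i|[f_i,g]|$ is a
norm on $\cP_r^W$ by Lemma~\ref{pairing}(1).
\end{proof}

By part (1), $m(\lambda)=-\partial_1^2R_\lambda^p(0)$, so $m$ is the moment function used
in \cite{RV}. It is positive for $\lambda\neq0$, since $\langle\lambda,\rho\rangle\ge0$.

\begin{Example}[rank one]
For $q=1$ we have $\rho=d(p+1)/2-1$ and
\[
 F_\lambda(x)={}_2F_1\bigl(-\lambda/2,\ \lambda/2+\rho;\ dp/2;\ -\sinh^2x\bigr)
 =1+\frac{\lambda(\lambda+2\rho)}{dp}\,\frac{x^2}2+\cdots .
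\]
The coefficient of $x^{2l}$ is a polynomial of degree $2l$ in $\lambda$, in accordance
with Lemma~\ref{taylor}. Furthermore, $[x^{2l},x^{2l}]=4^l\,l!\,(dp/2)_l$. Thus
Lemma~\ref{pairing}(2) gives the moments $\int x^{2l}\,d\gamma=2^l(dp/2)_l$ of the
$\chi$-distribution with $dp$ degrees of freedom.
\end{Example}

\section{Random walks on $P_+$ and their limit}

\subsection{Random walks and their truncation}\label{sec:walks}

We first recall the random walks of \cite{RV}. Define the coefficients
$c_{\lambda,\mu,\tau}$ by the finite expansion
\begin{equation}\label{product}
 F_\lambda F_\mu=\sum_{\tau\in P_+}c_{\lambda,\mu,\tau}F_\tau ,
\end{equation}
or equivalently by the same expansion for the $R_\lambda^p$. Evaluation at $0$ gives
$\sum_\tau c_{\lambda,\mu,\tau}=1$. A probability measure $\nu$ on $P_+$ is called
\emph{admissible} if $c_{\lambda,\mu,\tau}\ge0$ for all $\mu\in\operatorname{supp}\nu$ and
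all $\lambda,\tau\in P_+$. The random walk $(S_n)_{n\ge0}$ associated with an admissible
$\nu$ is the following Markov chain with $S_0=0$. At each step, a weight $\mu$ is drawn
from $\nu$ independently of the past, and the chain moves from its position $\lambda$ to
$\tau$ with probability $c_{\lambda,\mu,\tau}$. We denote the distribution of $S_n$ by
$\nu^{(n)}$. If $\nu$ has finite support, then so has $\nu^{(n)}$, and \eqref{product}
gives by induction
\begin{equation}\label{power}
 \widehat{\nu^{(n)}}=(\widehat\nu)^n .
\end{equation}

From now on, let $\nu\ne\delta_0$ be admissible with finite second moments, that is,
$\int|\lambda|^2\,d\nu<\infty$. We put
\[
 \sigma^2:=\int_{P_+}m\,d\nu\in(0,\infty),\qquad a_n:=\sqrt{n\sigma^2}.
\]
As $\nu$ need not have higher moments, we pass to the finitely supported measures
\[
 \nu_n:=\nu|_{\{|\lambda|\le\sqrt n\}}+\nu\bigl(\{|\lambda|>\sqrt n\}\bigr)\,\delta_0 .
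\]
They are admissible, because $F_0=1$.

\begin{Lemma}\label{coupling}
There are random variables $S_n'$ with distributions $\nu_n^{(n)}$, defined jointly with
$S_n$, such that $P(S_n'\ne S_n)\to0$.
\end{Lemma}

\begin{proof}
Fix $n$. We run the walks associated with $\nu$ and $\nu_n$ with the same draws
$\mu_1,\dots,\mu_n$, where the second walk replaces $\mu_j$ by $0$ if $|\mu_j|>\sqrt n$.
Until the first replacement, we let both walks make the same moves. The position $S_n'$
of the second walk at time $n$ then satisfies
\[
 P(S_n'\ne S_n)\le n\,\nu\bigl(\{|\lambda|>\sqrt n\}\bigr)
 \le\int_{|\lambda|>\sqrt n}|\lambda|^2\,d\nu\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{The central limit theorem}

We next determine the limit of the rescaled spherical transforms. Convergence of each
Taylor coefficient will be enough.

\begin{Lemma}\label{exp}
The power series $\Phi_n(x):=\widehat{\nu_n}(x/a_n)^n$ converge coefficientwise to
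$e^{|x|^2/2}$.
\end{Lemma}

\begin{proof}
Write $\widehat{\nu_n}(x/a_n)=1+g_n(x)/n$. Then $g_n^{[0]}=0$ and
\[
 g_n^{[r]}=\frac n{a_n^r}\int_{|\lambda|\le\sqrt n}F_\lambda^{[r]}\,d\nu(\lambda)
 \qquad\text{for } r\ge1 .
\]
By Lemma~\ref{taylor}(1), $g_n^{[1]}=0$ and $g_n^{[2]}\to|x|^2/2$. For $r\ge3$,
Lemma~\ref{taylor}(2) and dominated convergence, with majorant $|\lambda|^2$, give
\[
 \bigl\|g_n^{[r]}\bigr\|\le\frac{b_r}{\sigma^r}\int_{|\lambda|\le\sqrt n}
 |\lambda|^2\Bigl(\frac{|\lambda|}{\sqrt n}\Bigr)^{r-2}d\nu(\lambda)\longrightarrow0 .
\]
Thus $g_n\to|x|^2/2$ coefficientwise. As $g_n$ has no constant term, it follows that
\[
 \Phi_n^{[r]}=\sum_{j=0}^r\binom nj\frac1{n^j}\bigl(g_n^j\bigr)^{[r]}
 \longrightarrow\sum_{j=0}^r\frac1{j!}\bigl((|x|^2/2)^j\bigr)^{[r]}
 =\bigl(e^{|x|^2/2}\bigr)^{[r]}.\qedhere
\]
\end{proof}

We use the method of moments in the following classical form
\cite[Theorems~29.4, 30.1 and~30.2]{Bi}. Let $Z_n$ be random vectors in $\RR^q$ with
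moments of all orders, and let $Z$ satisfy $E(e^{|Z|})<\infty$. If $E(h(Z_n))\to E(h(Z))$
for all polynomials $h$, then $Z_n\to Z$ in distribution.

\begin{Theorem}\label{clt}
Let $p\ge q$ be real, and let $(S_n)_{n\ge0}$ be the random walk associated with an
admissible probability measure $\nu\ne\delta_0$ on $P_+$ with finite second moments. Put
$\sigma^2=\int m\,d\nu$. Then $S_n/\sqrt{n\sigma^2}$ converges in distribution to the
Laguerre ensemble $\gamma$ of \eqref{laguerre}.
\end{Theorem}

\begin{proof}
Let $Y$ have distribution $\gamma$, and consider the $C$-valued random variables
$Y_n:=(S_n'+\rho)/a_n$. By Lemma~\ref{coupling} and since $\rho/a_n\to0$, it suffices to
prove that $Y_n\to Y$ in distribution.

Let $f\in\cP_r^W$. By \eqref{power}, the distribution $\eta=\nu_n^{(n)}$ of $S_n'$
satisfies $\widehat\eta^{\,[l]}=a_n^l\Phi_n^{[l]}$ for all $l$. We divide the estimate of
Proposition~\ref{moment} by $a_n^r$ and obtain
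\[
 \Bigl|E(f(Y_n))-\bigl[f,\Phi_n^{[r]}\bigr]\Bigr|
 \le b_f\sum_{l<r}a_n^{\,l-r}\bigl\|\Phi_n^{[l]}\bigr\| .
\]
The right side tends to $0$, as $a_n\to\infty$ and each $\Phi_n^{[l]}$ converges. Hence,
by Lemmas~\ref{exp} and~\ref{pairing}(2),
\begin{equation}\label{limit}
 \lim_{n\to\infty}E(f(Y_n))=\bigl[f,e^{|x|^2/2}\bigr]=E(f(Y)).
\end{equation}
By linearity, this holds for all $W$-invariant polynomials $f$.

Now let $w$ be uniformly distributed on $W$ and independent of $Y_n$ and $Y$. For an
arbitrary polynomial $h$, relation \eqref{limit} for the $W$-average of $h$ says that
$E(h(wY_n))\to E(h(wY))$. Since $\gamma$ has Gaussian tails, the method of moments shows
that $wY_n\to wY$ in distribution. The map $\RR^q\to C$ which arranges the absolute values
of the coordinates in decreasing order is continuous, and it sends $wY_n$ to $Y_n$ and
$wY$ to $Y$. Therefore $Y_n\to Y$ in distribution.
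\end{proof}

The passage to tensor powers is the standard one, as in \cite[Section~3.1]{RV}.

\begin{proof}[Proof of Theorem~\ref{tensor}]
Let $u$ be a $K$-fixed unit vector in a finite orthogonal sum $\pi$ of irreducible unitary
representations of $G$. Its nonzero components $u_j$ are $K$-fixed. They thus lie in
spherical summands, with weights $\tau_j\in P_+$, and
\[
 \langle u,\pi(g)u\rangle=\sum_j\|u_j\|^2\varphi_{\tau_j}(g),\qquad g\in G.
\]
For $u=u_\lambda\otimes u_\mu$, the left side is $\varphi_\lambda(g)\varphi_\mu(g)$. Hence
all $c_{\lambda,\mu,\tau}$ are nonnegative, and every probability measure on $P_+$ is
admissible. For $u=u_\lambda^{\otimes n}$, the identity shows that the distribution of
$X_{n,\lambda}$ has the spherical transform $F_\lambda^n$. By \eqref{power} and the linear
independence of the $F_\tau$, this distribution is $\delta_\lambda^{(n)}$. The assertion is
now Theorem~\ref{clt} with $\nu=\delta_\lambda$ and $\sigma^2=m(\lambda)$.
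\end{proof}

\begin{Remark}
Apart from the explicit form of $\omega$ and of the constant $dpq$, the type of the root
system entered the proof of Theorem~\ref{clt} only through $\cP_1^W=0$ and
$\cP_2^W=\RR|x|^2$. The theorem therefore holds, with the same proof, for admissible
measures on the dominant weights of any irreducible crystallographic root system of rank
$q$ with multiplicity $k\ge0$. One replaces $dpq$ in \eqref{m} by
$q+2\sum_{\alpha\in R_+}k_\alpha$, and $\omega$ in \eqref{laguerre} by
$\prod_{\alpha\in R_+}\langle\alpha,x\rangle^{2k_\alpha}$. Which measures are admissible
outside the group cases is a separate question, raised in \cite{RV}, that we do not
address.
\end{Remark}

\end{document}
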